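\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\e}{\mathrm{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Hotelling's test is conservative under arbitrary heterogeneous scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For independent $p$-dimensional Gaussian vectors $Y_1,\ldots,Y_q$ with a common mean and covariance matrices $\sigma_1^2\Sigma,\ldots,\sigma_q^2\Sigma$, all unknown, we consider the problem of testing hypotheses about the mean. For $p=1$, Bakirov and Sz\'ekely showed that Student's test keeps its level whatever the scales $\sigma_j$ are. We prove the corresponding statement for Hotelling's test: for every dimension $p$, every $q>p$ and every level $\alpha\le 0.05$, equal scales are least favourable and the usual $F$-quantile is valid in finite samples. In particular, the test is conservative for all elliptical Gaussian scale mixtures. The proof turns the cancellation of $\Sigma$ by self-normalization into a differential equation for the rejection probability. As an application we obtain tests of classical and relevant hypotheses for functional time series with unknown time-varying volatility.
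\end{abstract}

\medskip\noindent
Keywords: Hotelling's $T^2$, self-normalization, Gaussian scale mixtures, heteroskedasticity, least favourable distribution

\noindent AMS Subject classification: 62H15, 60E15, 62M10

\section{Introduction}\label{sec1}

Climate records, financial returns and clustered surveys often provide a small number of nearly independent estimates of the same vector of parameters, for example one from each period of time or from each region. These estimates are rarely equally precise. Volatility changes from one period to the next, and regions contribute different numbers of observations. A natural model for such data is
\begin{equation}\label{1.1}
Y_j=\theta+\sigma_j\Sigma^{1/2}G_j,\qquad j=1,\ldots,q,
\end{equation}
where $G_1,\ldots,G_q$ are independent standard normal vectors in $\R^p$, and neither the matrix $\Sigma$ nor the scales $\sigma_j$ are known. If the scales are random, the model contains the multivariate $t$-, Laplace and sub-Gaussian stable distributions.

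A basic question is whether the classical tests for $\theta$, which are calibrated for $\sigma_1=\cdots=\sigma_q$, keep their level in model \eqref{1.1}. For $p=1$ this was studied by \citet{efron} and \citet{benjamini}, and answered by \citet{bs}: Student's two-sided test is conservative at all levels up to $0.083$. Their theorem is the foundation of the method of \citet{im10,im16} for inference with few heterogeneous groups, and that method is confined to scalar parameters.

For $p\ge2$ much less is known. \citet{ee} obtained moment inequalities for Hotelling's statistic under sign symmetry, and \citet{pinelis} bounded its tail, on the scale \eqref{2.3} below, by $2e^3/9\approx4.46$ times a $\chi^2_p$-tail. The $F$-calibration is exact if all observations share one random scale \citep{kariya}, and \citet{bch} justify it for asymptotically homogeneous groups. Sign-change tests \citep{crs} allow heterogeneity, but they use data-dependent critical values and give no information about the $F$-test. Hotelling's test has recently been used as the vector version of the Ibragimov--M\"uller procedure, by analogy with the scalar case \citep{preprint}. To our knowledge, the theorem of Bakirov and Sz\'ekely has not been extended to this test in any dimension $p\ge2$.

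This paper provides the extension. The problem is related to the principle used by \citet{dq} for spatiotemporal data, following \citet{shao} and \citet{dkv}. An estimator is divided by a functional of its own sequential version, so that the unknown covariance cancels and need not be estimated. Hotelling's statistic is a matrix-valued instance of this construction, in which $\Sigma$ cancels but the scales do not. We show that the cancellation of $\Sigma$ also controls the scales. It forces the rejection probability to satisfy a second order differential equation, and this equation identifies a way of moving unequal scales closer together that always increases the probability. Thus the pivotal distribution of the homogeneous model is least favourable. A different response to heterogeneity was recently given by \citet{hm}, who construct change point statistics that are invariant under changes of time.

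In Section \ref{sec2} we define the statistic and state the assumptions. Section \ref{sec3} contains the main inequality and the resulting test, and Section \ref{sec4} applies it to functional time series. Section \ref{sec5} gives some exact numerical values. All proofs are in the appendix.

\section{Self-normalization under heterogeneous scales}\label{sec2}

Let $q>p\ge1$ be integers and let $|\cdot|$ denote the Euclidean norm. Given $Y_1,\ldots,Y_q\in\R^p$ we are interested in the hypotheses
\begin{equation}\label{2.1}
H_0:\theta=\theta_0\quad\text{versus}\quad H_1:\theta\ne\theta_0
\end{equation}
and in confidence regions for $\theta$. Put $\bar Y=q^{-1}\sum_jY_j$ and
\begin{equation}\label{2.2}
\hat{\mathbb V}=\frac1{q(q-1)}\sum_{j=1}^q(Y_j-\bar Y)(Y_j-\bar Y)^\top,\qquad
T^2(\vartheta)=(\bar Y-\vartheta)^\top\hat{\mathbb V}^{-1}(\bar Y-\vartheta).
\end{equation}
The normalizer $\hat{\mathbb V}$ is, up to a constant, the quadratic variation of the centered sequential process $k\mapsto\sum_{j\le k}Y_j-k\bar Y$, and $T^2$ is Hotelling's statistic. It is convenient to use an equivalent form. With $Z_j=Y_j-\theta$ let
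\begin{equation}\label{2.3}
R=\Big(\sum_{j=1}^qZ_j\Big)^\top\Big(\sum_{j=1}^qZ_jZ_j^\top\Big)^{-1}\Big(\sum_{j=1}^qZ_j\Big),
\qquad\text{so that}\qquad T^2(\theta)=\frac{(q-1)R}{q-R}.
\end{equation}
If the $Z_j$ are independent copies of a centered nondegenerate normal vector, then $R$ has the distribution of the pivotal random variable
\begin{equation}\label{2.4}
\W_{p,q}=q\,\mathrm{Beta}\Big(\frac p2,\frac{q-p}2\Big).
\end{equation}
Equivalently, $\frac{q-p}{p(q-1)}T^2(\theta)$ has the $F_{p,q-p}$-distribution. We work under the following weaker assumption.

\begin{ass}\label{assA}
The vectors $Y_1,\ldots,Y_q$ are given by \eqref{1.1}, where
\begin{enumerate}
\item[(A1)] $G_1,\ldots,G_q$ are independent $N_p(0,I)$-distributed and $\Sigma$ is positive definite;
\item[(A2)] the scales $\sigma_1,\ldots,\sigma_q$ are positive, and either deterministic or random and jointly independent of $(G_1,\ldots,G_q)$.
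\end{enumerate}
\end{ass}

The scales may be dependent and may have different distributions. No moments and no bounds on their ratios are required.

\section{The least favourable scales}\label{sec3}

Under Assumption \ref{assA} the distribution of $R$ is free of $\theta$ and $\Sigma$, but it depends on the ratios of the scales. Our main result shows that its upper tail is largest in the pivotal case. Define
\[
x_{p,q}=\min\{p+2,\;q-\tfrac13\},
\]
so that $x_{p,q}=p+2$ whenever $q\ge p+3$.

\begin{thm}\label{thm1}
{\it If Assumption \ref{assA} holds and $x_{p,q}\le x<q$, then
\begin{equation}\label{3.1}
\p(R>x)\le\p(\W_{p,q}>x).
\end{equation}
Equality holds if and only if $\sigma_1=\cdots=\sigma_q$ almost surely.}
\end{thm}

This suggests keeping the classical decision rule. Let $F_{p,q-p,1-\alpha}$ be the $(1-\alpha)$-quantile of the $F_{p,q-p}$-distribution, define the ellipsoid
\begin{equation}\label{3.2}
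\mathcal C=\Big\{\vartheta\in\R^p:\ T^2(\vartheta)\le\frac{p(q-1)}{q-p}\,F_{p,q-p,1-\alpha}\Big\},
\end{equation}
and reject the null hypothesis in \eqref{2.1} if $\theta_0\notin\mathcal C$. The next result shows that this test has size exactly $\alpha$ over the whole model \eqref{1.1}.

\begin{thm}\label{thm2}
{\it Let $\alpha_{p,q}=\p(\W_{p,q}>x_{p,q})$. Then $\alpha_{p,q}>0.05$ for all $q>p\ge1$. For every $0<\alpha\le\alpha_{p,q}$,
\[
\sup\p(\theta\notin\mathcal C)=\alpha,
\]
where the supremum is taken over all distributions satisfying Assumption \ref{assA}.}
\end{thm}

Some restriction on the level is necessary, and $p+2$ is the smallest threshold that works for all $q$.

\begin{prop}\label{prop3}
{\it Let $0<x<p+2$. For all sufficiently large $q$ there are deterministic positive scales such that $\p(R>x)>\p(\W_{p,q}>x)$.}
\end{prop}

\begin{rem}\label{rem1}~
\begin{itemize}
\item[(1)] For $p=1$ and $q\ge4$, Theorem \ref{thm1} is the inequality of \citet{bs} with their threshold $3$. Our proof does not use their result. As in their work, we express the probability through the eigenvalues of a diagonal matrix minus a matrix of rank one. They continue with a one-dimensional integral formula that is specific to $p=1$. We use the differential equation in Lemma \ref{lem1} instead.
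\item[(2)] Theorem \ref{thm2} shows that Hotelling's test is conservative, at every sample size $q>p$, for samples from any elliptical Gaussian scale mixture. This includes contaminated normal distributions with proportional components and multivariate $t$-distributions with any number of degrees of freedom. It also covers normal group means based on arbitrarily unequal group sizes.
\item[(3)] The covariance matrices in \eqref{1.1} are proportional. This is automatic for $p=1$, but it is a restriction for $p\ge2$. We do not know whether \eqref{3.1} holds for arbitrary covariance matrices $\Sigma_1,\ldots,\Sigma_q$, and our proof does not cover that case.
\end{itemize}
\end{rem}

\section{Functional time series with changing volatility}\label{sec4}

Let $\mathcal H$ be a separable Hilbert space, such as the space of square integrable spatiotemporal functions in \citet{dq}, and suppose that we observe
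\[
X_j=\mu+\sigma(j/n)\,\eta_j\in\mathcal H,\qquad j=1,\ldots,n,
\]
where $\{\eta_j\}$ is a centered stationary process and the volatility function $\sigma$ is unknown. For a threshold $\Delta\ge0$ consider
\begin{equation}\label{4.1}
H_0:\|\mu\|^2\le\Delta\quad\text{versus}\quad H_1:\|\mu\|^2>\Delta .
\end{equation}
The case $\Delta=0$ is the classical hypothesis, and $\Delta>0$ gives a relevant hypothesis. We base the test on the scores with respect to orthonormal elements $\hat b_1,\ldots,\hat b_p$, which may be fixed or estimated.

\begin{ass}\label{assB}~
\begin{enumerate}
\item[(B1)] The process $\{n^{-1/2}\sum_{j\le nu}\eta_j\}_{u\in[0,1]}$ converges weakly to a Brownian motion in $\mathcal H$ with covariance operator $K$.
\item[(B2)] The function $\sigma:[0,1]\to(0,\infty)$ has bounded variation. It may be random and independent of $\{\eta_j\}$.
\item[(B3)] There are deterministic $b_1,\ldots,b_p\in\mathcal H$ with $\min_\pm\|\hat b_k\pm b_k\|=o_\p(1)$ for each $k$, and the matrix $\Sigma=(\langle Kb_k,b_l\rangle)_{k,l}$ is nonsingular.
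\end{enumerate}
\end{ass}

\citet{bhr} prove (B1) for approximable Bernoulli shifts. Fix $q>p$, split the first $q\lfloor n/q\rfloor$ observations into $q$ consecutive blocks of equal length, and denote the block means by $\bar X_1,\ldots,\bar X_q$. Let $\mathcal C_n$ be the ellipsoid \eqref{3.2} computed from the vectors $Y_i=(\langle\bar X_i,\hat b_k\rangle)_{k=1}^p$. We reject the null hypothesis in \eqref{4.1} if
\begin{equation}\label{4.2}
\inf_{\vartheta\in\mathcal C_n}|\vartheta|^2>\Delta .
\end{equation}

\begin{thm}\label{thm4}
{\it Let Assumption \ref{assB} hold, let $0<\alpha\le\alpha_{p,q}$ and put $\theta_n=(\langle\mu,\hat b_k\rangle)_{k=1}^p$. Then
\[
\lim_{n\to\infty}\p(\theta_n\notin\mathcal C_n)\le\alpha ,
\]
with equality if $\sigma$ is constant. For every $\Delta\ge0$, the probability of \eqref{4.2} has upper limit at most $\alpha$ if $\|\mu\|^2\le\Delta$, and it tends to $1$ if $\sum_{k=1}^p\langle\mu,b_k\rangle^2>\Delta$.}
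\end{thm}

Neither $K$ nor $\sigma$ is estimated, and the critical value is the one that would be used for a stationary series.

\section{Finite sample properties}\label{sec5}

Since Theorem \ref{thm2} is exact, we report exact values and no simulations. For $0<x<q$,
\[
\p(\W_{2,q}>x)=\Big(1-\frac xq\Big)^{(q-2)/2},\qquad
\p(\W_{4,q}>x)=\Big(1-\frac xq\Big)^{(q-4)/2}\Big(1+\frac{(q-4)x}{2q}\Big).
\]
Table \ref{tab1} shows that in these cases the range of valid levels extends beyond $10\%$.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
 & $q=8$ & $q=12$ & $q=16$ & $q\to\infty$\\ \hline
$\alpha_{2,q}$ & 0.125 & 0.132 & 0.133 & 0.135\\
$\alpha_{4,q}$ & 0.156 & 0.188 & 0.194 & 0.199\\
$5\%$ critical value of $R$ for $p=2$ & 5.05 & 5.41 & 5.57 & 5.99
\end{tabular}
\caption{\it Largest levels covered by Theorem \ref{thm2}, and critical values.}\label{tab1}
\end{table}

For comparison, the bound $\frac{2e^3}9\p(\chi_2^2>x)$ of \citet{pinelis}, which needs only symmetry, gives the $5\%$ critical value $8.98$. As $R\le q$, the resulting test never rejects for $q\le8$. For $q=12$ and $q=16$ its confidence ellipse has $3.6$ and $2.4$ times the area of \eqref{3.2}.

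\begin{thebibliography}{99}

\bibitem[arXiv:2512.11259(2025)]{preprint}
arXiv:2512.11259 (2025). Robust two-sample inference under serial dependence. Preprint, Section 8.1.1.

\bibitem[Bakirov and Sz\'ekely(2006)]{bs}
Bakirov, N.~K. and Sz\'ekely, G.~J. (2006). Student's $t$-test for Gaussian scale mixtures. {\em Journal of Mathematical Sciences}, 139:6497--6505.

\bibitem[Benjamini(1983)]{benjamini}
Benjamini, Y. (1983). Is the $t$ test really conservative when the parent distribution is long-tailed? {\em Journal of the American Statistical Association}, 78:645--654.

\bibitem[Berkes et~al.(2013)]{bhr}
Berkes, I., Horv\'ath, L., and Rice, G. (2013). Weak invariance principles for sums of dependent random functions. {\em Stochastic Processes and their Applications}, 123:385--403.

\bibitem[Bester et~al.(2011)]{bch}
Bester, C.~A., Conley, T.~G., and Hansen, C.~B. (2011). Inference with dependent data using cluster covariance estimators. {\em Journal of Econometrics}, 165:137--151.

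\bibitem[Canay et~al.(2017)]{crs}
Canay, I.~A., Romano, J.~P., and Shaikh, A.~M. (2017). Randomization tests under an approximate symmetry assumption. {\em Econometrica}, 85:1013--1030.

\bibitem[Dette et~al.(2020)]{dkv}
Dette, H., Kokot, K., and Volgushev, S. (2020). Testing relevant hypotheses in functional time series via self-normalization. {\em Journal of the Royal Statistical Society, Series B}, 82:629--660.

\bibitem[Dette and Quanz(2022)]{dq}
Dette, H. and Quanz, P. (2022). Detecting relevant changes in the spatiotemporal mean function. arXiv:2203.04716.

\bibitem[Eaton and Efron(1970)]{ee}
Eaton, M.~L. and Efron, B. (1970). Hotelling's $T^2$ test under symmetry conditions. {\em Journal of the American Statistical Association}, 65:702--711.

\bibitem[Efron(1969)]{efron}
Efron, B. (1969). Student's $t$-test under symmetry conditions. {\em Journal of the American Statistical Association}, 64:1278--1302.

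\bibitem[Heinrichs and Mies(2026)]{hm}
Heinrichs, F. and Mies, F. (2026). Self-normalised change point tests that remain pivotal under non-stationarity. arXiv:2610.39404.

\bibitem[Ibragimov and M\"uller(2010)]{im10}
Ibragimov, R. and M\"uller, U.~K. (2010). $t$-statistic based correlation and heterogeneity robust inference. {\em Journal of Business \& Economic Statistics}, 28:453--468.

\bibitem[Ibragimov and M\"uller(2016)]{im16}
Ibragimov, R. and M\"uller, U.~K. (2016). Inference with few heterogeneous clusters. {\em Review of Economics and Statistics}, 98:83--96.

\bibitem[Kariya(1981)]{kariya}
Kariya, T. (1981). A robustness property of Hotelling's $T^2$-test. {\em Annals of Statistics}, 9:211--214.

\bibitem[Muirhead(1970)]{muirhead}
Muirhead, R.~J. (1970). Systems of partial differential equations for hypergeometric functions of matrix argument. {\em Annals of Mathematical Statistics}, 41:991--1001.

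\bibitem[Pinelis(1994)]{pinelis}
Pinelis, I. (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. {\em Annals of Statistics}, 22:357--368.

\bibitem[Pr\'ekopa(1973)]{prekopa}
Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\em Acta Scientiarum Mathematicarum (Szeged)}, 34:335--343.

\bibitem[Shao(2010)]{shao}
Shao, X. (2010). A self-normalized approach to confidence interval construction in time series. {\em Journal of the Royal Statistical Society, Series B}, 72:343--366.

\end{thebibliography}

\appendix
\section{Appendix: proofs}

\subsection{Some preliminary results}

Let $G$ be the $q\times p$ matrix with rows $G_1^\top,\ldots,G_q^\top$. For $\lambda\in(\R\setminus\{0\})^q$ and $\Lambda=\diag(\lambda)$ define
\[
\Psi(\lambda)=\e F(G),\qquad F(G)=1\{G^\top\Lambda G\text{ has a negative eigenvalue}\}.
\]
The function $\Psi$ is symmetric and homogeneous of degree zero. It is infinitely differentiable, because on each orthant it is the measure of a fixed set under a Gaussian distribution with row variances $|\lambda_1|,\ldots,|\lambda_q|$. We write $\partial_k=\partial/\partial\lambda_k$.

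Our first lemma is the differential form of the cancellation of $\Sigma$. Equations of this type are familiar from the theory of hypergeometric functions of a matrix argument \citep{muirhead}. We give a direct proof.

\begin{lem}\label{lem1}
{\it If $\lambda_1\ne\lambda_k$ for all $k\ge2$, then
\begin{equation}\label{A.pde}
2\lambda_1\partial_1^2\Psi+(p+1)\partial_1\Psi+\sum_{k=2}^q\frac{\lambda_k}{\lambda_1-\lambda_k}\,(\partial_1\Psi-\partial_k\Psi)=0 .
\end{equation}}
\end{lem}

\begin{proof}
Let $\Omega$ be a positive definite $q\times q$ matrix. By the orthogonal invariance of $G$, the value of $\Psi$ at the eigenvalues of $\Omega\Lambda$ equals
\begin{equation}\label{A.lr}
\e F(\Omega^{1/2}G)=\e\Big[F(G)\,(\det\Omega)^{-p/2}\exp\big(-\tfrac12\tr G^\top(\Omega^{-1}-I)G\big)\Big].
\end{equation}
Put $N_k=|G_k|^2$. Taking $\Omega=I+te_1e_1^\top$ and differentiating at $t=0$ gives
\begin{align}
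2\lambda_1\partial_1\Psi&=\e\big[F\,(N_1-p)\big],\label{A.d1}\\
4\lambda_1^2\partial_1^2\Psi&=\e\big[F\,\big(N_1^2-2(p+2)N_1+p(p+2)\big)\big].\label{A.d2}
\end{align}
Next take $\Omega=I+t(e_1e_k^\top+e_ke_1^\top)$ with $k\ge2$. The eigenvalues $\lambda_1,\lambda_k$ are replaced by the roots of $(z-\lambda_1)(z-\lambda_k)=t^2\lambda_1\lambda_k$. They therefore move by $\pm t^2\lambda_1\lambda_k/(\lambda_1-\lambda_k)+O(t^4)$, and the second derivative of \eqref{A.lr} at $t=0$ gives
\begin{equation}\label{A.d3}
\frac{2\lambda_1\lambda_k}{\lambda_1-\lambda_k}(\partial_1\Psi-\partial_k\Psi)
=\e\big[F\,\big(\langle G_1,G_k\rangle^2-N_1-N_k+p\big)\big].
\end{equation}

Now we use the cancellation. Write $G=UM^{1/2}$ with $M=G^\top G$. The matrices $U$ and $M$ are independent, and $F(G)=F(U)$. Moreover, $\e M=qI$ and $\e M^2=q(q+p+1)I$. If $U_1^\top$ is the first row of $U$, then
\[
N_1=U_1^\top MU_1,\qquad \sum_{k=1}^q\langle G_1,G_k\rangle^2=U_1^\top M^2U_1,\qquad \sum_{k=1}^qN_k=\tr M .
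\]
Consequently,
\[
\e\Big[F\sum_{k=1}^q\langle G_1,G_k\rangle^2\Big]=(q+p+1)\,\e[FN_1],\qquad \e\Big[F\sum_{k=1}^qN_k\Big]=qp\,\e F .
\]
Add \eqref{A.d2} and the equations \eqref{A.d3} for $k=2,\ldots,q$. By the last display, the right-hand sides sum to
\[
\big(q+p+1-2(p+2)-(q-2)\big)\e[FN_1]+\big(p(p+2)-p\big)\e F=-(p+1)\,\e[F\,(N_1-p)].
\]
By \eqref{A.d1} this equals $-2(p+1)\lambda_1\partial_1\Psi$. Division by $2\lambda_1$ yields \eqref{A.pde}.
\end{proof}

For a positive definite $d\times d$ matrix $W$ and $g\sim N_d(0,I)$ define
\begin{equation}\label{A.gamma}
\gamma(W)=\p(g^\top W^{-1}g\le1)=(2\pi)^{-d/2}\sqrt{\det W}\int_{|y|\le1}e^{-y^\top Wy/2}\,dy .
\end{equation}

\begin{lem}\label{lem2}
{\it If $\lambda_1,\ldots,\lambda_{q-1}>0>\lambda_q$, then $\partial_1\Psi\le0$ and $\partial_1^2\Psi>0$.}
\end{lem}

\begin{proof}
By homogeneity we may assume $\lambda_q=-1$. The matrix $W=\sum_{k<q}\lambda_kG_kG_k^\top$ is almost surely positive definite, because $q-1\ge p$. Hence $\Psi=1-\e\gamma(W)$.

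Fix $G_1,\ldots,G_{q-1}$. Put $\ell=G_1^\top W^{-1}G_1\in(0,1/\lambda_1]$ and $v=\ell^{-1/2}W^{-1/2}G_1$, so that $|v|=1$. Let $\mathcal K$ be the image of the unit ball under $W^{1/2}$. The substitution $g=W^{1/2}y$ in \eqref{A.gamma} shows that for $t>-\lambda_1$
\[
\gamma(W+tG_1G_1^\top)=\sqrt{1+t\ell}\;\e_g\big[1_{\mathcal K}(g)\,e^{-t\ell\langle g,v\rangle^2/2}\big].
\]
The function $\xi\mapsto\p(g\in\mathcal K\mid\langle g,v\rangle=\xi)$ is even, positive near $0$ and zero for large $|\xi|$. It is log-concave, since marginals of log-concave functions are log-concave \citep{prekopa}. Thus it is nonincreasing in $|\xi|$, and it equals $\int1\{|\xi|\le a\}\,\pi(da)$ almost everywhere, for a nonzero finite measure $\pi$ on a bounded subset of $(0,\infty)$. With $\Phi$ the standard normal distribution function, we obtain
\[
\gamma(W+tG_1G_1^\top)=\int\big(2\Phi(a\sqrt{1+t\ell})-1\big)\,\pi(da).
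\]
This function of $t$ is increasing and has a strictly negative second derivative. Taking expectations gives $\partial_1\Psi\le0$. Fatou's lemma, applied to the second differences at $t=0$, gives $\partial_1^2\Psi>0$.
\end{proof}

The next lemma strengthens this convexity when the positive eigenvalues are large. It is needed only for $q\le p+2$.

\begin{lem}\label{lem3}
{\it If $\lambda_1,\ldots,\lambda_{q-1}>0$, $\lambda_q=-1$ and $\sum_{k<q}1/\lambda_k\le\frac13$, then
$2\lambda_1\partial_1^2\Psi+\frac43\partial_1\Psi>0$.}
\end{lem}

\begin{proof}
Let $m=q-p$ and let $L\subset\R^q$ be the column space of $G$. Almost surely the quadratic form $\Lambda$ is nondegenerate on $L$, and its $\Lambda$-orthogonal complement is $\Lambda^{-1}L^\perp$. Since $\Lambda$ has exactly one negative eigenvalue, Sylvester's law of inertia shows that $F(G)=1$ if and only if $\Lambda^{-1}$ is positive definite on $L^\perp$. The subspace $L^\perp$ is distributed as the column space of a standard Gaussian $q\times m$ matrix. Therefore
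\[
\Psi=\e\gamma(\tilde W),\qquad \tilde W=\sum_{k<q}a_kh_kh_k^\top,\qquad a_k=1/\lambda_k,
\]
where $h_1,\ldots,h_{q-1}$ are independent $N_m(0,I)$-distributed.

Put $J=(2\pi)^{-m/2}\sqrt{\det\tilde W}\,e^{-y^\top\tilde Wy/2}$, $\ell=a_1h_1^\top\tilde W^{-1}h_1\in(0,1]$ and $\zeta=a_1\langle h_1,y\rangle^2$. Replacing $a_1$ by $(1+t)a_1$ multiplies $J$ by $\sqrt{1+t\ell}\,e^{-t\zeta/2}$. All integrals below are over $|y|\le1$. Differentiating under the integral, we get
\begin{align}
\lambda_1\Big(2\lambda_1\partial_1^2\Psi+\frac43\partial_1\Psi\Big)
&=2a_1^2\frac{\partial^2\Psi}{\partial a_1^2}+\frac83a_1\frac{\partial\Psi}{\partial a_1}\nonumber\\
&=\frac12\,\e\int J\Big(\zeta^2-\ell^2-2\ell\zeta+\frac83(\ell-\zeta)\Big)dy
\ \ge\ \frac16\,\e\int J\,(5\ell-14\zeta)\,dy.\label{A.low}
\end{align}

Let $\omega=\ell\int J\,dy$. By the Cauchy--Schwarz inequality, $\zeta\le\ell\,y^\top\tilde Wy$. The function $J$ is decreasing in $y^\top\tilde Wy$, and the average of $y^\top\tilde Wy$ over the unit ball is $\tr\tilde W/(m+2)$. Chebyshev's association inequality therefore gives
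\begin{equation}\label{A.cheb}
\int J\zeta\,dy\le\frac{\omega\,\tr\tilde W}{m+2}=\frac1{m+2}\sum_{k<q}a_k\,\omega\,|h_k|^2 .
\end{equation}

We claim that replacing $h_k$ by $ch_k$, $c\ge1$, multiplies $\omega$ by at most $c^2$. The exponential factor in $J$ does not increase, and $\det\tilde W$ is multiplied by a number in $[1,c^2]$. If $k\ne1$, then $\ell$ does not increase, and the claim follows. If $k=1$, then $\ell\det\tilde W=\det\tilde W-\det(\tilde W-a_1h_1h_1^\top)$ is multiplied by exactly $c^2$. So $\ell\sqrt{\det\tilde W}$ is multiplied by at most $c^2$, and the claim follows again.

Thus, given the direction of $h_k$ and the other vectors, $\omega=r\psi(r)$, where $r=|h_k|^2\sim\chi^2_m$ and $\psi$ is nonincreasing. With $r'\sim\chi^2_{m+2}$,
\[
\e[r^2\psi(r)]=m\,\e[r'\psi(r')]\le m(m+2)\,\e\psi(r')=(m+2)\,\e[r\psi(r)].
\]
Hence $\e[\omega|h_k|^2]\le(m+2)\e\omega$, and \eqref{A.cheb} yields $\e\int J\zeta\,dy\le\frac13\e\omega$. The right-hand side of \eqref{A.low} is therefore at least $\frac16(5-\frac{14}3)\e\omega>0$.
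\end{proof}

We now connect $\Psi$ with the statistic $R$. Fix $0<x<q$. For $s\in[0,\infty)^q$ put $\sigma=(\sqrt{s_1},\ldots,\sqrt{s_q})^\top$ and
\[
B(s)=\diag(s)-x^{-1}\sigma\sigma^\top,\qquad
\Pi(s)=\p\big(G^\top B(s)G\text{ has a negative eigenvalue}\big).
\]
Suppose that the scales are deterministic, with $\sigma_j^2=s_j>0$. Since $R$ does not depend on $\Sigma$, we may take $Z_j=\sigma_jG_j$. Then $G^\top B(s)G=\sum_jZ_jZ_j^\top-x^{-1}(\sum_jZ_j)(\sum_jZ_j)^\top$, and so
\begin{equation}\label{A.Pi}
\p(R>x)=\Pi(s),\qquad \Pi(c,\ldots,c)=\p(\W_{p,q}>x)\quad(c>0).
\end{equation}

The spectrum of $B(s)$ for $s\in(0,\infty)^q$ is as follows. A value that occurs $n$ times among the $s_j$ is an eigenvalue of multiplicity $n-1$. The remaining eigenvalues are the solutions $z$ of
\begin{equation}\label{A.sec}
\sum_{j=1}^q\frac{s_j}{s_j-z}=x .
\end{equation}
The left-hand side is strictly increasing between its poles, tends to $0$ at $-\infty$, and equals $q>x$ at $z=0$. So there is one negative solution, and one solution strictly between any two consecutive distinct values of the $s_j$. These eigenvalues are simple. In particular, $B(s)$ has one negative and $q-1$ positive eigenvalues, and $\Pi(s)$ is the value of $\Psi$ at these eigenvalues. It follows that $\Pi$ is continuous on $(0,\infty)^q$.

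\begin{lem}\label{lem4}
{\it Let $s\in(0,\infty)^q$ be nonconstant, let $\lambda_1$ be a positive solution of \eqref{A.sec}, and let $\lambda_2,\ldots,\lambda_q$ be the other eigenvalues of $B(s)$. Define
\begin{equation}\label{A.path}
s_j(\varepsilon)=s_j+\varepsilon\,\frac{s_j}{\lambda_1-s_j},\qquad j=1,\ldots,q .
\end{equation}
Then
\begin{equation}\label{A.key}
\frac{d}{d\varepsilon}\Pi(s(\varepsilon))\Big|_{\varepsilon=0}
=2\lambda_1\partial_1^2\Psi(\lambda)-(x-p-2)\,\partial_1\Psi(\lambda).
\end{equation}}
\end{lem}

\begin{proof}
For small $|\varepsilon|$, equal entries of $s$ stay equal and distinct entries stay distinct. Hence the eigenvalues of $B(s(\varepsilon))$ are smooth functions of $\varepsilon$. We denote derivatives at $\varepsilon=0$ by a dot, and we claim that
\begin{equation}\label{A.vel}
\dot\lambda_k=\frac{\lambda_k}{\lambda_1-\lambda_k},\qquad k=2,\ldots,q .
\end{equation}
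If $\lambda_k$ is a repeated value of the $s_j$, this is \eqref{A.path}. Otherwise $\lambda_k$ solves \eqref{A.sec}, and implicit differentiation gives
\begin{align*}
\dot\lambda_k\sum_j\frac{s_j}{(s_j-\lambda_k)^2}
&=\lambda_k\sum_j\frac{s_j}{(\lambda_1-s_j)(s_j-\lambda_k)^2}\\
&=\frac{\lambda_k}{\lambda_1-\lambda_k}\Big[\sum_j\frac{s_j}{(s_j-\lambda_k)^2}+\sum_j\frac{s_j}{(\lambda_1-s_j)(s_j-\lambda_k)}\Big].
\end{align*}
The last sum equals
\[
\frac1{\lambda_1-\lambda_k}\sum_j\Big(\frac{s_j}{\lambda_1-s_j}+\frac{s_j}{s_j-\lambda_k}\Big)=\frac{-x+x}{\lambda_1-\lambda_k}=0,
\]
which proves \eqref{A.vel}.

Next, $\tr B(s)=(1-1/x)\sum_js_j$, and $\sum_j\dot s_j=-x$ by \eqref{A.sec}. Therefore $\sum_k\dot\lambda_k=-(x-1)$, and the left-hand side of \eqref{A.key} is
\[
\sum_{k=1}^q\dot\lambda_k\,\partial_k\Psi
=-(x-1)\,\partial_1\Psi-\sum_{k=2}^q\frac{\lambda_k}{\lambda_1-\lambda_k}(\partial_1\Psi-\partial_k\Psi).
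\]
Since $\lambda_1$ is simple, Lemma \ref{lem1} applies and gives \eqref{A.key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

By conditioning on the scales and by \eqref{A.Pi}, it suffices to show that $\Pi(s)<\Pi(1,\ldots,1)$ for every nonconstant $s\in(0,\infty)^q$.

We first show that the derivative \eqref{A.key} is strictly positive at every such $s$. For $x\ge p+2$ this follows from Lemma \ref{lem2}.

If $x<p+2$, then $x=q-\delta$ with $0<\delta\le\frac13$, and $p+2-x\le\frac43$ because $q\ge p+1$. Rescaling $s$ does not change the sign of \eqref{A.key}, so we may assume that the negative eigenvalue of $B(s)$ is $\lambda_q=-1$. Equation \eqref{A.sec} at $z=-1$ reads $\sum_j(1+s_j)^{-1}=\delta$, and hence $\sum_j1/s_j>\delta$. The Sherman--Morrison formula gives $\tr B(s)^{-1}=(1-1/\delta)\sum_j1/s_j$. Therefore
\[
\sum_{k<q}\frac1{\lambda_k}=1-\frac{1-\delta}{\delta}\sum_j\frac1{s_j}<\delta\le\frac13 .
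\]
Since $\partial_1\Psi\le0$, the derivative \eqref{A.key} is at least $2\lambda_1\partial_1^2\Psi+\frac43\partial_1\Psi$, which is positive by Lemma \ref{lem3}.

Now let $\mathcal Q=[\min_js_j,\max_js_j]^q$, and consider any nonconstant point of $\mathcal Q$. For this point, \eqref{A.sec} has a solution $\lambda_1$ strictly between the smallest and the largest entry. The path \eqref{A.path} moves every entry towards $\lambda_1$, so it stays in $\mathcal Q$ for small $\varepsilon>0$. As $\Pi$ increases along this path, the point does not maximize $\Pi$ on $\mathcal Q$. But the continuous function $\Pi$ attains its maximum on the compact set $\mathcal Q$. Hence the maximum is attained only at constant vectors, where its value is $\Pi(1,\ldots,1)$. This proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm2}}

Let $x_\alpha$ be defined by $\p(\W_{p,q}>x_\alpha)=\alpha$. By \eqref{2.3} and \eqref{2.4}, the events $\{\theta\notin\mathcal C\}$ and $\{R>x_\alpha\}$ coincide almost surely. Also, $\alpha\le\alpha_{p,q}$ means $x_\alpha\ge x_{p,q}$. So the statement on the supremum follows from Theorem \ref{thm1}, and it remains to show $\alpha_{p,q}>0.05$.

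Having a negative eigenvalue is an open condition. By Fatou's lemma, $\Pi$ is therefore lower semicontinuous on $[0,\infty)^q$, and for $p<k<q$
\begin{equation}\label{A.lsc}
\p(\W_{p,k}>x)=\Pi(\underbrace{1,\ldots,1}_{k},0,\ldots,0)\le\liminf_{t\downarrow0}\Pi(1,\ldots,1,t,\ldots,t).
\end{equation}
If $q\ge p+3$, then \eqref{A.lsc} and Theorem \ref{thm1} with $x=p+2$ give
\[
\alpha_{p,q}\ge\alpha_{p,p+3}=\frac{\Gamma((p+3)/2)}{\Gamma(3/2)\Gamma(p/2)}\int_0^{1/(p+3)}t^{1/2}(1-t)^{p/2-1}\,dt .
\]
For $p=1$ this equals $\frac13-\frac{\sqrt3}{2\pi}>0.057$, and for $p=2$ it equals $5^{-3/2}>0.089$. For $p\ge3$ we have $(1-t)^{p/2-1}\ge e^{-1/2}$ on the range of integration. Moreover, $\Gamma(z+\frac32)\ge z^{3/2}\Gamma(z)$ by the log-convexity of $\Gamma$. Hence
\[
\alpha_{p,p+3}\ge\frac4{3\sqrt{\pi e}}\Big(\frac p{2(p+3)}\Big)^{3/2}\ge\frac1{6\sqrt{\pi e}}>0.057 .
\]
If $q\le p+2$, then $\mathrm{Beta}(\frac{q-p}2,\frac p2)$ is stochastically no larger than $\mathrm{Beta}(1,\frac p2)$, and so
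\[
\alpha_{p,q}=\p\Big(\mathrm{Beta}\Big(\frac{q-p}2,\frac p2\Big)<\frac1{3q}\Big)
\ge1-\Big(1-\frac1{3(p+2)}\Big)^{p/2}\ge1-e^{-1/18}>0.054 .\qed
\]

\subsection{Proof of Proposition \ref{prop3}}

Let $f_p$ be the $\chi^2_p$-density. By Stirling's formula, the density of $\W_{p,k}$ is
\[
f_p(y)\Big(1+\frac{2(p+2)y-y^2-p(p+2)}{4k}+O(k^{-2})\Big)
\]
as $k\to\infty$, uniformly in $0<y\le x$. Since
\[
\frac d{dy}\big[y(y-p-2)f_p(y)\big]=\frac12\big(2(p+2)y-y^2-p(p+2)\big)f_p(y),
\]
integration gives
\[
\p(\W_{p,k}>x)=\p(\chi^2_p>x)+\frac{x(p+2-x)f_p(x)}{2k}+O(k^{-2}).
\]
As $x<p+2$, we can fix $k$ with $\p(\W_{p,k}>x)>\p(\chi_p^2>x)$. Then $\p(\W_{p,k}>x)>\p(\W_{p,q}>x)$ for all sufficiently large $q$. The assertion follows from \eqref{A.lsc} by choosing $t>0$ small.\qed

\subsection{Proof of Theorem \ref{thm4}}

Condition first on the function $\sigma$. By (B1) and Skorokhod's representation theorem, we may assume that the normalized partial sums of the $\eta_j$ converge uniformly and almost surely to a Brownian motion $\mathbb B$. Replace each $n^{-1/2}\eta_j$ by $\mathbb B(j/n)-\mathbb B((j-1)/n)$. By summation by parts and (B2), this changes $\sqrt n(\bar X_i-\mu)$ by a term that tends to zero. The resulting elements are independent and Gaussian. Since $\sigma^2$ is Riemann integrable, their covariance operators converge to $\sigma_i^2K$, where
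\[
\sigma_i^2=q^2\int_{(i-1)/q}^{i/q}\sigma^2(u)\,du>0 .
\]
By dominated convergence, the corresponding weak convergence also holds unconditionally.

The event $\{\theta_n\notin\mathcal C_n\}$ does not depend on the signs of the $\hat b_k$, so we may assume $\|\hat b_k-b_k\|=o_\p(1)$. Slutsky's lemma then gives
\[
\big(\sqrt n\,(Y_i-\theta_n)\big)_{i=1}^q\xrightarrow{\ \mathcal D\ }\big(\sigma_i\Sigma^{1/2}G_i\big)_{i=1}^q ,
\]
and the limit satisfies Assumption \ref{assA}. It has a Lebesgue density, so its normalizer is almost surely invertible and its statistic $R$ has no atoms. The continuous mapping theorem and Theorem \ref{thm2} prove the first assertion. If $\sigma$ is constant, the $\sigma_i$ coincide and the limit equals $\alpha$.

Under the null hypothesis, Bessel's inequality gives $|\theta_n|^2\le\|\mu\|^2\le\Delta$. Hence \eqref{4.2} implies $\theta_n\notin\mathcal C_n$, which proves the bound on the level. Finally, $\sup_{\vartheta\in\mathcal C_n}|\vartheta-\theta_n|=O_\p(n^{-1/2})$, and $|\theta_n|^2$ converges in probability to $\sum_{k=1}^p\langle\mu,b_k\rangle^2$. This proves consistency.\qed

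\end{document}
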